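\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{case*}{Case}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}

\title{Opposite Angles and Tilings of the Sphere by\\ Congruent Almost Equilateral Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the classification of edge-to-edge tilings of the sphere by congruent quadrilaterals with edge combination $a^3b$. An inequality between the differences of opposite angles shows that one of five vertices must occur, and we settle the five cases by hand. The proof uses no computer search and no list of rational solutions of a trigonometric equation.
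\end{abstract}

\section{Introduction}

We consider edge-to-edge tilings of the unit sphere by congruent polygons, with at least three tiles at each vertex. For triangles, the work begun by Sommerville \cite{so} was finished by Ueno and Agaoka \cite{ua}. Sakano and Akama \cite{sa} derived the tilings by kites and rhombi from it. The hardest quadrilateral is the \emph{almost equilateral} one in Figure \ref{FigTile}, with $DA=AB=BC=a$ and $CD=b\ne a$. Early examples and obstructions are due to Ueno and Agaoka \cite{ua2} and to Akama and Van Cleemput \cite{avc}.

Three proofs of the classification for this tile are known. Cheung, Luk and Yan \cite{cly} gave a long direct case analysis. Cheung and Luk \cite{cl}, and Liao, Qian, Wang and Xu \cite{lw,lqwx}, separated rational from non-rational angles. For rational angles they rely on Myerson's solution \cite{my} of a trigonometric Diophantine equation, which Coolsaet \cite{co} had connected with the tile. The proof in \cite{cl} also runs a computer enumeration and takes the structure of the infinite families from \cite{cly}.

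\begin{figure}[htp]
\centering
\begin{tikzpicture}[font=\small]
\draw (0,0)--(0,1.3)--(1.3,1.3)--(1.3,0);
\draw[line width=2] (0,0)--(1.3,0);
\node at (-0.2,1.5) {$A$}; \node at (1.5,1.5) {$B$};
\node at (1.5,-0.2) {$C$}; \node at (-0.2,-0.2) {$D$};
\node at (0.22,1.08) {$\al$}; \node at (1.08,1.05) {$\be$};
\node at (1.08,0.25) {$\ga$}; \node at (0.22,0.27) {$\de$};
\node at (0.65,-0.28) {$b$};
\foreach \x in {3.2,7.4}{
\begin{scope}[xshift=\x cm]
\draw (0,0) rectangle (2.6,1.3);
\draw[line width=2] (1.3,0)--(1.3,1.3);
\node at (0.22,1.05) {$\be$}; \node at (1.05,1.05) {$\ga$};
\node at (1.05,0.25) {$\de$}; \node at (0.22,0.22) {$\al$};
\end{scope}}
\node at (4.75,1.05) {$\de$}; \node at (5.58,1.08) {$\al$};
\node at (4.75,0.22) {$\ga$}; \node at (5.58,0.25) {$\be$};
\node at (8.95,1.05) {$\ga$}; \node at (9.78,1.05) {$\be$};
\node at (8.95,0.25) {$\de$}; \node at (9.78,0.22) {$\al$};
\end{tikzpicture}
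\caption{The tile, a twisted pair and a mirror pair}
\label{FigTile}
\end{figure}

The purpose of this paper is a simpler proof. It rests on two observations.
\begin{enumerate}
\item In a convex tile with $\ga>\de$, Napier's analogy gives $|\al-\ga|>|\be-\de|$. It follows that a vertex containing the largest angle twice has degree $3$. This reduces the problem to the five vertices $\al\ga\de$, $\al\ga^2$, $\be\ga^2$, $\al^3$, $\al^2\be$.
\item Erasing the $b$-edges leaves a tiling by equilateral hexagons. Euler's formula for the hexagons supplies vertices with only two $a$-edges, and the infinite families can be recognised by undoing flips of the hexagons.
\end{enumerate}

The other tools are known. Adjacent angle deduction comes from the work of Luk, Wang and Yan on pentagons (see \cite{wy1}). The counting follows \cite{cly}, in a weighted form like that of Rao \cite{rao}. Identity \eqref{Id} is due to Coolsaet \cite{co}, and to Cheung for non-convex tiles (see \cite{cly}). Apart from the inequality in observation 1, which we have not found in earlier work, Lemmas \ref{Convex} and \ref{NotSym} can be found in \cite{avc,cly,ua2,wy2}. All of these are proved below.

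The result is the main theorem of \cite{cl}.

\begin{theorem*}
The edge-to-edge tilings of the sphere by congruent almost equilateral quadrilaterals are the earth map tilings $E$, their flip modifications $E',E''$, their rearrangements $E'''$, and the tilings $S1$, $S2$, $S3$, $S'3$, $S4$, $S5$, $S6$, $QP_6$.
\end{theorem*}

Throughout, $f$ is the number of tiles and $\ep=4/f$. \emph{Angles and lengths are measured in units of $\pi$}, also inside trigonometric functions.

The two tiles along a $b$-edge form a \emph{pair}, of one of the kinds in Figure \ref{FigTile}. A \emph{twisted pair} is a hexagon with corners $\be,\al,\eta,\be,\al,\eta$, where $\eta=\ga+\de$. A \emph{mirror pair} has corners $\al,\be,2\ga,\be,\al,2\de$.

In $E$ we have $\be=\ep$ and $\al+\eta=2$. The tiling is a ring of $f/2$ twisted pairs, the \emph{timezones}, whose corners $\be$ lie at two poles. Neighbouring timezones share three edges, and all vertices except the poles are $\al\ga\de$. A \emph{block} $\TT_s$ of $s<f/2$ consecutive timezones is a hexagon with corners $s\be,\al,\eta,s\be,\al,\eta$. If $s\be=\al$, its outline has a reflection exchanging each corner $s\be$ with the adjacent $\al$. Applying this \emph{flip} to one or more disjoint blocks gives $E'$. If $s\be=\eta$, the corresponding flips give $E''$.

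For $E'''$ we have $f=6q+4$ with $q\ge1$, $\be=2\de=\ep$ and $\al=2\ga=(2q+1)\be$. The corners of a mirror pair are then alternately $\al$ and $\be$. Surround a mirror pair by three blocks $\TT_q$ of the same handedness, each with its corners $q\be,\eta,\al$ at consecutive corners $\be,\al,\be$ of the pair. A second mirror pair fills the remaining hole. The $b$-edge of either mirror pair may be any of its three long diagonals. One choice is drawn in \cite{cl}; we count all of them as $E'''$, and they give the three tilings of \cite{lw}.

The other tilings are listed in Table \ref{Data}. We prove that each row belongs to exactly one tiling, except that $S3$ and $S'3$ share a row. They are therefore the tilings with these names in \cite{cl}, where the labels for $S1,S4,S5,S6$ differ by the exchange $\al\leftrightarrow\be$, $\ga\leftrightarrow\de$.

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.3}
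\begin{tabular}{|c|c|cccc|l|}
\hline
Tiling & $f$ & $\al$ & $\be$ & $\ga$ & $\de$ & Vertices\\ \hline
$S1$ & $12$ & $\frac23$ & $\approx0.420$ & $1-\frac\be2$ & $\frac23-\frac\be2$ & $\be\ga^2,\ \al\be\de^2,\ \al^3$\\
$S1$ & $16$ & $\frac12$ & $\approx0.420$ & $1-\frac\be2$ & $\frac34-\frac\be2$ & $\be\ga^2,\ \al\be\de^2,\ \al^4$\\
$S2$ & $16$ & $\frac12$ & $\approx0.434$ & $\frac34$ & $1-\be$ & $\al\ga^2,\ \be^2\de^2,\ \al^4$\\
$S3,S'3$ & $16$ & $1$ & $\frac12$ & $\frac12$ & $\frac14$ & $\al\ga^2,\ \al\be\de^2,\ \be^4$\\
$S4$ & $16$ & $\frac34$ & $\frac12$ & $1-\de$ & $\approx0.409$ & $\al^2\be,\ \be^2\ga\de,\ \ga^2\de^2$\\
$QP_6$ & $24$ & $\frac23$ & $\approx0.568$ & $\frac12$ & $1-\be$ & $\al^3,\ \be^2\de^2,\ \ga^4$\\
$S5$ & $36$ & $\frac79$ & $\frac49$ & $\frac59$ & $\frac13$ & $\al^2\be,\ \be^2\ga^2,\ \ga^3\de,\ \be\ga\de^3,\ \de^6$\\
$S6$ & $36$ & $\frac59$ & $\frac13$ & $\frac56$ & $\frac7{18}$ & $\be\ga^2,\ \ga\de^3,\ \al^3\be,\ \al\be^2\de^2$\\ \hline
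\end{tabular}
\caption{Data of the isolated tilings; exact values are in Section \ref{SecGeom}}
\label{Data}
\end{table}

Section \ref{SecBasic} sets up the tools and makes the reduction to five vertices. Section \ref{SecAGD} treats $\al\ga\de$, Section \ref{SecAGG} treats $\al\ga^2$, and Section \ref{SecRest} treats the other three. Section \ref{SecGeom} shows that the tilings exist.

\section{Basic Tools}\label{SecBasic}

\subsection{Concepts and Notations}

\subsubsection*{Quadrilateral}
Tiles are simple polygons with angles in $(0,2)$. This is no restriction, since every tiling of the sphere has a tile with simple boundary \cite[Lemma 1]{gsy}. We have $a<1$, or else $BA$ and $BC$ would meet at the antipode of $B$. The area of a tile gives
\begin{equation}\label{Sum}
\al+\be+\ga+\de=2+\ep .
\end{equation}
The tile is \emph{convex} if all its angles are less than $1$. In that case its edges and diagonals are shorter than $1$, and each diagonal cuts it into two ordinary triangles. ``Up to symmetry'' refers to the exchange $\al\leftrightarrow\be$, $\ga\leftrightarrow\de$. Since the tiles come in pairs, $f$ is even.

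\subsubsection*{Vertex}
A vertex is written $\al^m\be^n\ga^k\de^l$, and $m,n,k,l$ always have this meaning. Its angles add up to $2$; a combination with a different sum is \emph{too large} or \emph{too small}. The symbol $\al\ga\cdots$ denotes any vertex containing $\al$ and $\ga$, and the other angles form its \emph{remainder}. The angles $\ga,\de$ occur two by two along $b$-edges, so $k+l$ is even. We use this \emph{parity} freely. The number of $a$-edges at a vertex is
\[
d=m+n+\tfrac12(k+l)\ge2 .
\]
A \emph{$\hat b$-vertex} is a vertex with $k=l=0$.

\subsubsection*{Adjacent Angle Deduction}
We write $\theta_\rho$ for the side of the angle $\theta$ that leads along an $a$-edge to the angle $\rho$ of the same tile. The six such sides are $\al_\be,\al_\de,\be_\al,\be_\ga,\ga_\be,\de_\al$, and we abbreviate the last two to $\ga,\de$. Two sides on the same edge at the same vertex \emph{touch} and form a \emph{contact} $\theta_\rho|\lambda_\mu$. The far end of that edge then has the contact $\rho_\theta|\mu_\lambda$. For example:
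\begin{equation}\label{NoAG}
\text{if $\al\ga\cdots$ is not a vertex, then $\be_\ga$ touches only $\al$, $\ga$ or $\be_\ga$.}
\end{equation}
Since $3$ is odd, a vertex $\al^3$ always has a contact $\al_\be|\al_\de$.

\subsubsection*{Forced Tiles}
A tile is recorded as the list $(A,B,C,D)$ of the names of its vertices. A table entry ``$v$: tiles'' means that the angles already known at $v$ force these tiles. An old name is reused when a neighbouring vertex has become complete, so that two edges must coincide. In a table with rotational symmetry, the numbered vertices carry a suppressed cyclic index, and a prime raises the index by one.

Suppose the forced tiles close up into a connected surface with angle sum $2$ at every vertex. This surface maps to the sphere by a local isometry, hence bijectively, so it is the whole tiling. Conversely, if a tile with the required angles exists, the table glues its copies into a sphere of curvature $1$, and the tiling exists.

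\subsection{Technique}

\subsubsection*{Combinatorics}

\begin{lem}\label{Count}
Every tiling has the following properties.
\begin{enumerate}[(i)]
\item If some vertex has more copies of one angle than of another, then some vertex has fewer.
\item Summing over the vertices, $\sum(4-\deg)=8$ and $\sum(3-d)=6$. So at least eight vertices have degree $3$, at least six have $d=2$, and $f\ge6$.
\item If $\al,\be,\ga,\de$ are given real weights with sum $2$, then some vertex has total weight less than $2$. In particular, there is a $\hat b$-vertex.
\item If $\ga^2\cdots$ or $\de^2\cdots$ is not a vertex, then $\al\ga\de$ or $\be\ga\de$ is a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
There are $f+2$ vertices by Euler's formula, and each angle occurs $f$ times. This gives (i)--(iii); the $\hat b$-vertex comes from the weights $(0,0,1,1)$. For (iv), suppose $k\le1$ everywhere. Parity gives $k\le l$, and (i) gives $k=l\le1$. A vertex with $d=2$ is then $\al\ga\de$ or $\be\ga\de$. The case $l\le 1$ is symmetric.
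\end{proof}

\subsubsection*{Geometry}

\begin{lem}
Every tile satisfies
\begin{equation}\label{Id}
\sin\tfrac\al2\,\sin(\de-\tfrac\be2)=\sin\tfrac\be2\,\sin(\ga-\tfrac\al2).
\end{equation}
\end{lem}

\begin{proof}
Erect the triangle $OAB$ on the inner side of $AB$, with angles $\frac\al2$ at $A$ and $\frac\be2$ at $B$. Its reflections in $OA$ and $OB$ are $OAD$ and $OCB$. So $OD=OB$ and $OC=OA$, and the arcs $DO$ and $CO$ make directed angles $\de-\frac\be2$ and $\ga-\frac\al2$ with the $b$-edge. Computing the signed distance from $O$ to the great circle of this edge in two ways gives $\sin OB\sin(\de-\frac\be2)=\sin OA\sin(\ga-\frac\al2)$. Now apply the sine law in $OAB$.
\end{proof}

\begin{lem}\label{Convex}
In a convex tile,
\begin{enumerate}[(i)]
\item $\al-\be$ and $\ga-\de$ have the same sign;
\item $\ga+\de<1+\be$;
\item $\al-\ga$ and $\be-\de$ have the sign of $b-a$, and $\ga>\de$ implies $|\al-\ga|>|\be-\de|$.
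\end{enumerate}
\end{lem}

\begin{proof}
By the cosine law, both differences in (i) have the sign of $BD-AC$. Let $\varphi$ and $\psi$ be the base angles of the isosceles triangles $ABC$ and $DAB$. Then $ACD$ has angles $\al-\varphi,\ga-\varphi,\de$, and $BCD$ has angles $\be-\psi,\ga,\de-\psi$. The triangle inequality for the polar triangle of $BCD$ is (ii). Napier's analogy in $ACD$ and in $BCD$ reads
\[
\tan\frac{\al-\ga}2\,\tan\frac\de2=\frac{\sin\frac12(b-a)}{\sin\frac12(b+a)}=\tan\frac{\be-\de}2\,\tan\frac\ga2 ,
\]
which gives (iii).
\end{proof}

\subsection{Preliminary Cases}

\begin{lem}\label{NotSym}
A convex tile in a tiling has $\al\ne\be$.
\end{lem}

\begin{proof}
Otherwise $\ga=\de\ne\al$. If $\al+2\ga=2$, then $\al=\ep$, and Lemma \ref{Convex}(ii) gives $\ep>\frac12$. So $f=6$ and $\al=\ga$, a contradiction. Hence a vertex with $d=2$ gives $\ga=\frac12$, and a vertex of degree $3$ gives $\al=\frac23$. No vertex can contain both values. But each angle at a vertex of degree $3$ has one side leading to each value. Since $3$ is odd, some edge leads to both.
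\end{proof}

\begin{lem}\label{Largest}
Suppose the tile is convex and $\al>\be$.
\begin{enumerate}[(i)]
\item If $b<a$, then $\ga$ is the largest angle, $\be$ is the smallest, $\be+\ga>1+\frac\ep2$, and every vertex $\ga^2\cdots$ is $\al\ga^2$ or $\be\ga^2$.
\item If $b>a$, then $\al$ is the largest angle, $\de$ is the smallest, $\al+\de>1+\frac\ep2$, and every vertex $\al^2\cdots$ is $\al^3$ or $\al^2\be$. If there is such a vertex, then $2\de>\be+\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{Convex} gives the strict orderings. It also gives $\be+\ga>\al+\de$ in (i) and $\al+\de>\be+\ga$ in (ii), and we combine these with \eqref{Sum}. The remainder of $\ga^2\cdots$ in (i), or of $\al^2\cdots$ in (ii), is then less than twice the smallest angle. So it is a single angle, which is $\al$ or $\be$ by parity. The last claim follows from $2\al+\be\le2$.
\end{proof}

\begin{lem}\label{NoAA}
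Suppose $\be,\ga,\de<1$, $\al>\be$, and $\al^2\cdots$ is not a vertex.
\begin{enumerate}[(i)]
\item Exactly two vertices have no $\al$.
\item No edge at a vertex carries two sides from $\{\be_\al,\de\}$. Every vertex has $l\le k+2m$, and equality means that each of its $a$-edges carries one such side.
\item $\al\de^2$ is not a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because there are $f+2$ vertices. The sides $\be_\al$ and $\de$ lead to $\al$, so they cannot touch one another. Thus $n+l\le d$, which is (ii).

Suppose $\al\de^2$ is a vertex. Its contact $\de|\al_\be$ gives a vertex $\al\be\cdots$, so $\be<2-\al=2\de$. Now \eqref{Id} reads $\sin\de\sin(\de-\frac\be2)=\sin\frac\be2\sin(\ga+\de-1)$, so $\ga+\de>1$. We also have $\ga>\de$: by Lemma \ref{Convex} if $\al<1$, and by $\de\le\frac12$ if $\al\ge1$. Therefore $\al\ga\cdots$ and $\ga^3\cdots$ are too large. By (i), the tiling has at most four angles $\ga$, a contradiction.
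\end{proof}

\subsection{Strategy}

\begin{prop}\label{Reduce}
Up to symmetry, either $\al\ga\de$ is a vertex, or $\al>\be$, $\ga>\de$, $\be,\ga<1$ and one of the following holds.
\begin{enumerate}
\item $\al\ga^2$ is a vertex.
\item The tile is convex, $b<a$, $\be\ga^2$ is a vertex, and $\al\ga\cdots$ is not.
\item The tile is convex, $b>a$, $\al^3$ or $\al^2\be$ is a vertex, and $\al\ga\cdots$ is not.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose neither $\al\ga\de$ nor $\be\ga\de$ is a vertex. Then $\ga^2\cdots$ and $\de^2\cdots$ are vertices, so $\ga,\de<1$. Assume $\al\ge\be$. If $\be\ge1$, each vertex has at most one of the $2f$ angles $\al,\be$, which is impossible. So $\be<1$, and $\al>\be$ by Lemma \ref{NotSym}.

If $\al^2\cdots$ is not a vertex, then one of the vertices with $d=2$ contains $\al$, and it is $\al\ga^2$ by Lemma \ref{NoAA}. Some vertex therefore has $l>k$. By the same lemma it contains $\al\de^2$ and further angles, so $\de<\ga$.

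If $\al^2\cdots$ is a vertex, then the tile is convex and Lemma \ref{Largest} applies. In both of its cases $2\de>\be$. So a vertex $\al\ga\cdots$ of degree at least $4$ would have sum at least $\al+\be+\ga+\de$, and $\al\ga\cdots$ can only be $\al\ga^2$. If this is not a vertex, Lemma \ref{Largest} gives the second or third alternative.
\end{proof}

\section{Tilings with $\al\ga\de$}\label{SecAGD}

Here $\be=\ep$ and $\al+\eta=2$.

\begin{prop}\label{Twisted}
If $\al\ga\de$ is a vertex and all pairs are twisted, then the tiling is $E$, $E'$ or $E''$.
\end{prop}

\begin{proof}
Erase the $b$-edges, and use the notation for sides with the corners $\al,\be,\eta$. A vertex containing $\al$ and $\eta$ is $\al\eta$. We make two remarks.
\begin{enumerate}[(a)]
\item \emph{Two hexagons with a contact $\be_\al|\be_\eta$ are placed as neighbouring timezones.} The far end is $\al\eta$, so they share a second edge. Its far end is again $\al\eta$, so they share a third.
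\item \emph{If every $\eta$ is at a vertex $\al\eta$, then the tiling is $E$.} In that case every $\al$ is at such a vertex too. The other vertices are $\be^{f/2}$, all their contacts are $\be_\al|\be_\eta$, and (a) applies.
\end{enumerate}

One of $\al,\eta$ cannot occur twice at a vertex: $\al$ if $\al\ge1$, and $\eta$ otherwise. Exchanging their roles in the hexagon exchanges $E'$ with $E''$. So we may assume that no vertex has two corners $\eta$. The vertices are then $\al\eta$, $\be^s\eta$ with $s\be=\al$, and vertices without $\eta$.

No edge carries two sides from $\{\al_\eta,\be_\eta\}$. At a vertex without $\eta$ there are as many of these sides as edges, so \emph{each edge carries exactly one}. This excludes $\al_\be|\al_\be$, and hence $\be_\al|\be_\al$. So two angles $\be$ always touch as $\be_\al|\be_\eta$. By (a), the angles $\be$ at a vertex $v_1=\be^s\eta$ form the tip of a block $\TT_s$. Let $v_1,\dots,v_6$ be its corners, with angles $s\be,\al,\eta,s\be,\al,\eta$.

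The hexagon with $\eta$ at $v_1$ has $\al$ or $\be$ at each of $v_2,v_6$. So $v_2$ is not $\al\eta$, and has no $\eta$. If this hexagon has $\al$ at $v_6$, then $v_6=\al\eta$ and the hexagon has $\be$ at $v_5$. If it has $\be$ at $v_6$, then $v_6=\be^s\eta$; its first $\be$ has $\be_\eta$ on $v_6v_1$, so its last has $\be_\al$ on $v_6v_5$, giving a second $\al$ at $v_5$. Either way $v_5$ has no $\eta$. The side $\al_\be$ of the block at $v_5$ therefore touches $\al_\eta$ or $\be_\eta$, and $v_4=\be^s\eta$.

Thus the vertices $\be^s\eta$ are matched as the tips of blocks, and the corners $\al$ of these blocks are at vertices without $\eta$. A block consists of all the hexagons with $\be$ at either tip, so the blocks do not overlap. Flip them all. Every $\be^s\eta$ becomes $\al\eta$, and no new $\be^s\eta$ appears. The result is $E$ by (b), so the original tiling is $E$ or a flip modification of it.
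\end{proof}

\begin{prop}\label{Mirror}
If $\al\ga\de$ is a vertex and there is a mirror pair, then the tiling is $E'''$.
\end{prop}

\begin{proof}
The mirror pair gives vertices $\ga^2\cdots$ and $\de^2\cdots$, so $\ga,\de<1$. We claim that $\al>\be$ and that $\al^2\cdots$ is not a vertex. This is clear if $\al\ge1$, so let the tile be convex. Then $\ga+\de>1$. If $\al<\be$, then $\ga<\de$, and the remainder of $\de^2\cdots$ is less than $\al$. It would consist of at least two angles $\ga,\de$, which is too large. So $\al>\be$. If $b<a$, Lemma \ref{Largest} gives $2\ga+\be>2$, so that $\ga^2\cdots$ is too large. So $b>a$, and both $\al^3$ and $\al^2\be$ exceed $\al+\ga+\de$. This proves the claim, and Lemma \ref{NoAA} applies.

Write a mirror pair as $(A,B,C,D)$, $(A',B',C,D)$. Suppose $k=l$ at every vertex. Then $C$ and $D$ contain $\ga^2\de^2$, so they have no $\al$. By Lemma \ref{NoAA}(ii), on the edge $CB$ the side $\ga$ touches $\be_\al$ or $\de$. So at $B$ the side $\be_\ga$ touches $\al$. Then $B=\al\be^s$ with $s\ge2$, and on $BA$ we have $\be_\al|\be_\ga$. Hence $A$ has $\al_\be|\ga$ and is $\al\ga\de$. Its contact $\al_\de|\de$ puts $\al$ at $D$, a contradiction.

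So some vertex has $l>k$. By Lemma \ref{NoAA} it is $\al\be^q\de^2$ with $q\ge1$. Thus $\ga=\de+q\be$, and the vertices with $\al$ are $\al\ga\de$, $\al\be^q\de^2$ and $\al\be^s$. Choose the mirror pair with $D=\al\be^q\de^2$. The vertex $C$ has no $\al$.

One $\de$ at $D$ touches $\be$, necessarily as $\de|\be_\ga$; say this happens on $DA$. Then $A=\al\ga\de$ has $\al_\de|\ga$ and $\al_\be|\de$, so $B$ has $\be_\al|\al_\de$. The side $\be_\ga$ of our pair at $B$ cannot touch $\al$ or $\ga$. It cannot touch $\be_\al$ or $\de$ either, as $C$ has no $\al$. So it touches $\be_\ga$. Hence $B=\al\be^s$ by Lemma \ref{NoAA}(ii), and $C$ contains three angles $\ga$.

From $s\be=\ga+\de=q\be+2\de$ we get $\de\ge\frac\be2$, and from $C$ we get $3\ga+\de\le2$. Since $\al=2-\ga-\de$, identity \eqref{Id} reads
\[
\sin\tfrac\al2\,\sin(\de-\tfrac\be2)=-\sin\tfrac\be2\,\sin\tfrac{3\ga+\de}2 .
\]
The left side is $\ge0$ and the right side is $\le0$. Therefore $\be=2\de$ and $C=\ga^3\de$. It follows that $s=q+1$, $\al=2\ga$ and $f=6q+4$.

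Now $C$ has $\ga|\de$ on $CB'$. So $B'$ has $\be_\ga|\al_\de$, and $B'=\al\be^{q+1}$ by Lemma \ref{NoAA}(ii). On $B'A'$ we have $\be_\al|\be_\ga$, so $A'=\al\ga\de$. Our pair is thus surrounded by three twisted pairs, with corners $\be,\eta,\al$ at $(D,A,B)$, at $(B,C,B')$ and at $(B',A',D)$.

Each of these begins a run of $q$ angles $\be$, at $D$, $B$, $B'$ respectively. As $\be_\al|\be_\al$ is excluded, the contacts in a run are $\be_\al|\be_\ga$. Their far ends are $\al\ga\de$, so all pairs in the run are twisted. By remark (a), each run is the tip of a block $\TT_q$. The tiling therefore agrees with $E'''$ on $f-2$ tiles. The last two tiles form a pair with corners alternately $\al$ and $\be$, which must be a mirror pair.
\end{proof}

\section{Tilings with $\al\ga^2$}\label{SecAGG}

We are in the first alternative of Proposition \ref{Reduce}. Here
\[
\ga=1-\tfrac\al2,\qquad \de=1+\ep-\tfrac\al2-\be,\qquad \al+2\be+2\de=2+2\ep .
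\]
Lemma \ref{Convex} gives $\al\ne\frac23$. Put $\tau=f(3\be-1)$. The next lemma turns the geometry into a parity obstruction.

\begin{lem}\label{Tau}
We have $\be>\frac13$. Moreover, $4<\tau<6$ if $\al<\frac23$; $6<\tau<8$ if $\frac23<\al<1$; $\tau=8$ if $\al=1$; and $8<\tau<12$ if $\al>1$. In particular, $\tau$ is not an even integer if $\al<1$.
\end{lem}

\begin{proof}
With $x=\de-\frac\be2$, identity \eqref{Id} becomes $\sin x=2\sin\frac\be2\cos\frac\al2$. We have $-\frac\be2<x<1-\frac{\al+\be}2$. If $\al+\be<1$, Lemma \ref{Convex}(ii) also gives $x<\frac{\al+\be}2$. So $-\frac\be2<x<\frac12$ in all cases. It follows that $\al<\frac43$ and $\ep=F(\al)$, where
\[
F(t)=\tfrac t2+\tfrac{3\be}2-1+\arcsin\big(2\sin\tfrac\be2\cos\tfrac t2\big),\qquad \min(\be,\tfrac23)\le t\le\tfrac43 .
\]
The derivative
\[
F'(t)=\frac12-\frac{\sin\frac\be2\sin\frac t2}{\sqrt{1-4\sin^2\frac\be2\cos^2\frac t2}}
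\]
has the sign of $1-4\sin^2\frac\be2$. Also
\[
fF(\be)\le\tau,\qquad fF(\tfrac23)=\tfrac23\tau,\qquad fF(1)=\tfrac12\tau,\qquad fF(\tfrac43)=\tfrac13\tau .
\]
If $\be\le\frac13$, then $\ep\le F(\frac43)\le0$. So $\be>\frac13$, and $F$ is strictly decreasing. Compare $fF(\al)=4$ with the four values above.
\end{proof}

\begin{prop}\label{AGG}
The tiling is $S2$, $S3$ or $S'3$.
\end{prop}

\begin{proof}
Each $\al\ga^2$ has one contact $\ga|\al_\de$. So the number of contacts $\be_\ga|\de$ is at least the number of vertices $\al\ga^2$.

\begin{case*}[$\al\be\de^2$ is a vertex]
Then $\be=2\ep$, and $\tau=24-f$ is even. So $\al\ge1$ and $f=14$ or $16$. If $f=14$, then $\al>1$ and $\be=\frac47$, and there is no $\hat b$-vertex. Hence $f=16$ and $(\al,\be,\ga,\de)=(1,\frac12,\frac12,\frac14)$.

By Lemma \ref{NoAA}, the vertices with $\al$ are among $\al\ga^2,\al\be^2,\al\be\de^2$, and the two without $\al$ are among $\be^4,\be^2\ga^2,\ga^4,\be\ga^2\de^2$. So eight vertices contain $\de$. Each has a contact $\be_\ga|\de$. This is clear for $\al\be\de^2$, and at $\be\ga^2\de^2$ the three sides $\de,\de,\be_\al$ cannot all touch $\ga$. Hence there are at least eight vertices $\al\ga^2$. By $\sum(3-d)=6$, their number equals the sum of $d$ over the two vertices without $\al$. So both of these are $\be^4$.

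Let $N=\be^4$. Its contacts are $\be_\al|\be_\ga$, so it has four tiles $(1,N,1',2)$. Then $1'=\al\ga^2$ forces four tiles $(3,2',1',2)$. The boundary angles of these eight tiles are $\be+2\de=1$ at the vertices $2$ and $\al=1$ at the vertices $3$, so they fill a hemisphere. The second $\be^4$ gives the other hemisphere. As $\be\de^2\cdots=\al\be\de^2$, the vertices $2$ of each hemisphere meet the vertices $3$ of the other. The two hemispheres have equal or opposite handedness, which gives $S3$ and $S'3$.
\end{case*}

In the remaining cases $\al\be\de^2$ is not a vertex.

\begin{case*}[$\al>\frac23$]
Let $c\le\min(n,l)$ be the number of contacts $\be_\ga|\de$ at a vertex. From $\sum(3-d)=6$ we get
\begin{equation}\label{Discharge}
\sum_{\text{vertices other than }\al\ga^2}(3-d+c)\ge6 .
\end{equation}
No vertex with $\al$ contributes a positive term. Indeed, $\al\ga\de$ and $\al\de^2$ are too small, so such a vertex would have $c\ge1$. It would then contain $\al\be\de^2$ but no $\ga$ and no second $\be$, so $c=1$ and $d\le3$, and it would be $\al\be\de^2$.

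Suppose $\al^2\cdots$ is not a vertex. The two vertices without $\al$ have $l\le k$, so $c\le d/2$. Each contributes less than $3$, contradicting \eqref{Discharge}.

So $\al^2\cdots$ is a vertex, and it is $\al^2\be$ by Lemma \ref{Largest}. Then
\[
12\be=4+\tfrac{4\tau}f,\qquad 12\ga=7+\tfrac\tau f,\qquad 12\de=3+\tfrac{48-3\tau}f ,
\]
with $6<\tau<8$. A vertex contributing positively to \eqref{Discharge} has $m=0$, degree at least $4$, $d\le\min(n,l)+2$ and $4n+7k+3l<24$. The solutions, with the value of $\tau$ given by each angle sum, are:
\[
\begin{array}{c|ccccc}
\text{vertex}&\de^4&\ga\de^3&\ga^2\de^2,\ \be\de^4&\be\ga\de^3&\be^2\de^4\\ \hline
\tau&16-f&18-f&24-f&36-f&48-f
\end{array}
\]
\[
\begin{array}{c|ccc}
\text{vertex}&\be^2\ga\de&\be^3\de^2&\be^2\de^2\\ \hline
\tau&f-8&f-16&5f-48
\end{array}
\]
All these values are even, a contradiction.
\end{case*}

\begin{case*}[$\al<\frac23$]
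The tile is convex with $b<a$, all angles exceed $\frac13$, and $4<\tau<6$. The only vertex of degree $3$ is $\al\ga^2$, and the others have degree $4$ or $5$. A vertex of degree $5$ containing $\de$ has no $\ga$ (by \eqref{Sum} and $2\be>\al$) and no $\al$ (by $\al+2\be+2\de>2$). So the possible vertices with $\de$, and their angle sums, are:
\[
\begin{array}{ll@{\qquad}ll}
\be^2\de^2:&\al=2\ep; & \de^4:&\al+2\be=1+2\ep;\\
\be^2\ga\de,\ \be^3\de^2:&\al=\be+j\ep\ \ (j=1,2); & \al^2\de^2:&\al=2\be-2\ep;\\
&& \ga\de^3,\ \be\de^4:&2\al+3\be=2+i\ep\ \ (i=3,4).
\end{array}
\]
By Lemma \ref{Count}(ii), the vertices $\al\ga^2$ outnumber those of degree $5$. So some contact $\be_\ga|\de$ is not at $\be\de^4$, and a vertex in the left column occurs.

Suppose $\al=\be+j\ep$ arises in this way. That vertex has $n>l$, so some vertex has $l>n$ and lies in the right column. But $\de^4$ gives $\tau\le4$, and $\al^2\de^2$ gives the even value $\tau=12(2+j)-f$. The last line gives $f=5\tau+12(2j-i)$. Then $\al<\frac23$ means $3(i-j)<\tau$, so $(i,j)=(3,2)$. Thus $32<f<42$, $\al=\frac{2+9\ep}5$ and $\be=\frac{2-\ep}5$. Some vertex has $m>k$, and it must be $\al^m\be^n$. It has degree $4$ because $\al+4\be>2$. Its angle sum gives $f=20m-8$, which is out of range.

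So $\be^2\de^2$ is a vertex and $\al=\frac8f$. From $\be<\al<\frac23$ we get $12<f<24-\tau$, so $f\in\{14,16,18\}$ and $\be>\frac25$. A $\hat b$-vertex therefore has degree $4$. This is impossible for $f=18$, where $4\al<2$, and for $f=14$, where $\al+3\be<2<2\al+2\be$. Hence $f=16$, $\al=\frac12$, $\ga=\frac34$ and $\frac5{12}<\be<\frac{11}{24}$. The vertices are $\al\ga^2,\be^2\de^2,\al^4$.

All pairs are mirror pairs, and $\de|\de$ does not occur. So the contacts at $N=\al^4$ are all $\al_\be|\al_\de$. With indices modulo $4$, the forced tiles are
\[
N:\ (N,1,2,1');\qquad 2:\ (3,4,2,1');\qquad 1':\ (2',1',3,4');\qquad 3:\ (S,4,3,4').
\]
They close up at $S=\al^4$, and the tiling is $S2$.\qedhere
\end{case*}
\end{proof}

\section{Tilings without $\al\ga\cdots$}\label{SecRest}

It remains to treat the last two alternatives of Proposition \ref{Reduce}. Rule \eqref{NoAG} is in force throughout.

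\subsection{The Vertex $\be\ga^2$}

\begin{prop}\label{BGG}
If $b<a$ and $\be\ga^2$ is a vertex, then the tiling is $S1$ or $S6$.
\end{prop}

\begin{proof}
We have $\ga=1-\frac\be2$ and $\al+\de=\ga+\ep$. Lemmas \ref{Convex}(ii) and \ref{Largest} give
\[
\ep<\be<\de<\tfrac32\be,\qquad \al+2\be>1+\ep,\qquad 2\al+\be+2\de=2+2\ep .
\]
In particular $\al^2\be$, $\al\be^2$ and $\al\de^2$ are too small, and $\al^2\be^4$ and $\al^2\be\de^2$ are too large. Since $\ga^2\cdots=\be\ga^2$, the contact $\ga|\ga$ does not occur. So $\be_\ga$ touches only $\al$ or $\ga$. Consequently, the vertices without $\ga$ have $n\le2m$, and those with a single $\ga$ are $\ga\de^l$ or $\be\ga\de^l$ with $l\ge3$.

We claim that
\begin{equation}\label{Three}
\text{some $\hat b$-vertex has $m\ge3$; in particular }\al\le\tfrac23 .
\end{equation}
The weights $(0,1,\frac12,\frac12)$ give a vertex $\al^m$ or $\al^m\be$ with $m\ge3$, or $\al^2\de^2$. In the last case take any $\hat b$-vertex. It has $m\ge2$, and $m=2$ would give $n\be=2\de$, contrary to $2\be<2\de<3\be$. This proves \eqref{Three}.

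A vertex with a single $\ga$ has $l=3$, because $\ga+5\de\le2$ would give $\de<\frac29$ and $\al>1-\frac32\de>\frac23$.

Suppose $\be\ga\de^3$ is a vertex. Then $3\de=\ga$ and $\al=2\de+\ep$, so $3\al+\be>2$. By \eqref{Three}, $\al=\frac23$. The contact $\ga|\de$ does not occur, so neither does $\be_\ga|\al_\de$, and vertices without $\ga$ have $n\le m$. The contact $\ga|\be_\al$ at $\be\ga^2$ gives a vertex $\al\be\cdots$. But $\be<\de<\frac13$ makes $\al^2\be^2$ and $\al\be\de^2$ too small, while $\al^3\be$ and $\al\be\de^4$ are too large. So $\be\ga\de^3$ is not a vertex.

Now take a mirror pair $(A,B,C,D)$, $(A',B',C,D)$. The third tile at $C=\be\ga^2$ is, say, $(B,C,B',D_1)$. Then $B'=\be\ga\cdots=\be\ga^2$ forces the tile $(A_1,A',B',D_1)$. So the mirror pairs are joined two by two into equilateral hexagons $K$, with corners $P,Q,R,P,Q,R$ at $B,A,D,A',A_1,D_1$, where
\[
P=\al+\be,\qquad Q=\al,\qquad R=2\de .
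\]

\begin{case*}[$\ga\de^3$ is not a vertex]
The sphere is tiled by $f/4$ hexagons $K$. By Euler's formula, some vertex has just two corners. It is $PR$, $P^2$ or $R^2$. We claim that $P+R=2$. Suppose not.

If $P=1$, then $\al>\frac12$, so $\al^3$ is a vertex by \eqref{Three}, and $\be=\frac13$. If $R=1$, then $\be>\frac13$. In both cases $Q$ is the smallest corner. Since $P+Q+R>2$, no vertex contains both $P$ and $R$. This excludes $P=1$, because $Q^3$ has a contact $Q_P|Q_R$. So $R=1$, all degrees are at most $5$, and the vertices with $P$ are among $Q^2P,Q^3P,QP^2$. As $P$ and $Q$ occur equally often, $QP^2$ is a vertex, and so $\frac25<\al<\frac49$. Some vertex must then have more $Q$ than $P$. But $Q^2P$ is too small, $Q^3P$ is too large, and neither $1$ nor $2$ is a multiple of $\al$. This proves the claim.

The claim gives $\al=2\ep$. From $3\al>1+\ep$ and $\al<\ga<1-\frac\ep2$ we get $10<f<20$, so $f=12$ or $16$. Identity \eqref{Id} becomes
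\begin{equation}\label{S1eq}
\cos\be=\tfrac14\quad(f=12),\qquad (\sqrt2-1)\sin\be+(\sqrt2+1)\cos\be=1\quad(f=16).
\end{equation}
Each equation has one root in $(0,1)$, and it lies in $(0.41,0.43)$. So the larger of $P,R$ exceeds $1$, and the smaller is not a multiple of $Q$. The larger thus occurs only at $PR$. By remark (b) in the proof of Proposition \ref{Twisted}, the hexagons $K$ form a ring of timezones between two poles $\al^{f/4}$. This is $S1$.
\end{case*}

\begin{case*}[$\ga\de^3$ is a vertex]
Then $\de=\frac13+\frac\be6$, so $\be<\de<\frac25$. Identity \eqref{Id} becomes
\[
\cot\tfrac\al2\,\sin^2\tfrac\be2=\sin\tfrac{1-\be}3-\tfrac12\sin\be .
\]
The right side decreases with $\be$, and $(\al,\be)=(\frac59,\frac13)$ is a solution. So $\al-\frac59$ and $\de-\frac7{18}$ both have the sign of $\be-\frac13$.

The weights $(2,-2,2,0)$ give a vertex without $\ga$ that has $m\le n$. Since $\de^4$ is too small, and $\de^6$ and $\al\be\de^4$ are too large, it is one of
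\[
\al\be\de^2,\qquad \al\be^2\de^2,\qquad \al^2\be^2,\qquad \al^2\be^3 .
\]
If $\be>\frac13$, then $3\al+\be>2$, so $\al=\frac23$ by \eqref{Three}. The first of the four is then too small, and the others are too large. If $\be<\frac13$, the first three are too small, so $\al^2\be^3$ is a vertex and $\frac12<\al<\frac59$. Then $\al^3\be$ is too small and $\al^4,\al^3\be^2$ are too large, contradicting \eqref{Three}. Hence the angles are those of $S6$, and $f=36$. The possible vertices are $\be\ga^2,\ga\de^3,\al^3\be,\al\be^2\de^2$. Counting each angle shows that there are $14,8,10,6$ of them.

The sphere is tiled by hexagons $K$ and twisted pairs $L$. Call the corners of $L$ by $U=\al$, $V=\be$, $W=\eta$. Three rules hold.
\begin{enumerate}
\item $W$ occurs only at $\ga\de^3=WR$.
\item The vertex $\al\be^2\de^2$ is $PRV$, with the contact $V_W|P_R$. Indeed, both sides $\be_\ga$ touch $\al$. The contact $\be_\ga|\al_\be$ leads to $\be\ga^2$, so it lies inside a corner $P$. The contact $\be_\ga|\al_\de$ leads to $\ga\de^3$, so its $\be$ is a corner $V$.
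\item When two corners from $\{Q,U\}$ touch, one of the two sides is $Q_R$. Otherwise the far end has a contact between two of $P_Q,V_U,W$, contrary to rules 1 and 2.
\end{enumerate}
There are eight corners $V$ and six vertices $PRV$, so some $V$ is at a vertex $0=\al^3\be$. There $V_W$ touches $Q_R$ by rule 1, and rule 3 shows that the other two corners are also $Q$, each with a contact $Q_P|Q_R$ to the previous one. We list $K$ in the order $P,Q,R,P,Q,R$ and $L$ in the order $U,V,W,U,V,W$. The rules force
\[
\begin{array}{rl@{\qquad}rl}
0:&L(4,0,1,5,6,7),\ K(2,0,1,5,8,9), & 4:&K(15,4,7,6,20,21);\\
  &K(3,0,2,10,11,12),\ K(4,0,3,13,14,15); & 5:&K(8,5,6,20,22,16);\\
2:&L(10,2,9,8,16,17); & 10:&K(11,10,17,16,22,18);\\
3:&L(13,3,12,11,18,19); & 13:&K(14,13,19,18,22,23);\\
&& 22:&L(20,22,23,14,15,21).
\end{array}
\]
Read the left column first. Rule 2 is used at the vertices $2,3$, and rule 3 at $4,5,10,13$. The hexagons close up, and the tiling is $S6$.\qedhere
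\end{case*}
\end{proof}

\subsection{The Vertex $\al^3$}

\begin{prop}\label{AAA}
If $b>a$ and $\al^3$ is a vertex, then the tiling is $QP_6$.
\end{prop}

\begin{proof}
By Lemma \ref{Largest}, $\frac13+\frac\ep2<\de<\be,\ga<\al=\frac23$. So $\al^3$ is the only vertex of degree $3$, whence $f\ge24$. The other vertices have degree $4$ or $5$. Those of degree $5$ contain no $\al$, and do not contain all of $\be,\ga,\de$.

The contact $\al_\be|\al_\de$ at $\al^3$ gives a vertex $\be\de\cdots$. It is not $\be\de^4$ or $\be^3\de^2$, where the sides $\be_\ga$ would have to pair off by \eqref{NoAG}. So it is $\be^2\ga\de$, $\al\be\de^2$ or $\be^2\de^2$.

At $\be^2\ga\de$, rule \eqref{NoAG} forces $\be_\ga|\be_\ga$ and hence $\be_\al|\ga$, which gives a vertex $\al\be\cdots$. But here $\be=\frac23-\ep\ge\frac12$, so both $\al\be^3$ and $\al\be\de^2$ are too large.

Suppose $\al\be\de^2$ is a vertex. Then $\be>\frac49$, so it is the only vertex $\al\be\cdots$, and in it $\be_\ga$ touches $\al$. So $\be_\al|\al_\de$ never occurs, and neither does $\al_\be|\de$. Hence $\al\be\de^2$ has $\be_\ga|\al_\be$, which gives a vertex $\be\ga\cdots$. As $\be\ga^4$ and $\be^3\ga^2$ are too large, this is $\be^2\ga^2$. Then $\de-\frac\be2=\ga-\frac\al2>0$, and \eqref{Id} gives $\al=\be$, a contradiction.

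So $\be^2\de^2$ is a vertex, $\ga=\frac13+\ep\le\frac12$, and $\be>\frac12$. Some vertex has $k>l$. Since $\ga^3\de$ is too small and $\be^2\ga^2,\be\ga^4$ are too large, it is $\ga^4$. Hence $f=24$ and $\frac5{12}<\de<\frac12$, and the vertices are $\al^3,\be^2\de^2,\ga^4$.

The four tiles at $\ga^4$ are successive mirror images. View their union as a square with corners $\al$. Two opposite sides have the angle $2\be$ in the middle, and the other two have $2\de$. Three squares meet at each corner, so the six squares form a cube. Each side of the first kind is glued to one of the second, so one face determines all the others. This is $QP_6$.
\end{proof}

\subsection{The Vertex $\al^2\be$}

\begin{prop}\label{AAB}
If $b>a$ and $\al^2\be$ is a vertex, then the tiling is $S4$ or $S5$.
\end{prop}

\begin{proof}
We have $\al=1-\frac\be2$, $\ga+\de=1+\ep-\frac\be2$ and $\frac{\be+\ep}2<\de<\be<\frac23$. Identity \eqref{Id} becomes
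\begin{equation}\label{IdAAB}
\sin(\ga+\be-\ep)+\sin(\ga+\tfrac\be2)=\sin\ga .
\end{equation}
The only vertex of degree $3$ is $\al^2\be$, so $f\ge16$. A vertex with $d=2$ is therefore $\ga^k\de^l$ with $k+l=4$. If $\ga+3\de\ge2$, then $\ga+\de>1$ and $\be<2\ep$, so that $\ga+3\de<1+4\ep\le2$, a contradiction. Hence $\ga^4$, $\ga^2\de^2$ or $\ga^3\de$ is a vertex.

We shall use the following consequence of \eqref{NoAG} twice.
\begin{quote}
$(\ast)$ If $\al\de\cdots$ is not a vertex, then $\be_\al$ touches $\al_\be$ at every $\al^2\be$, two angles $\be$ touch only as $\be_\ga|\be_\ga$, no vertex has three consecutive $\be$, and $\al\cdots=\al^2\be$.
\end{quote}
Indeed, $\be_\al|\al_\de$ would lead to $\al\de\cdots$. This gives the first claim and excludes $\al_\be|\al_\be$, hence also $\be_\al|\be_\al$. The other claims follow.

\begin{case*}[$\ga^4$ is a vertex]
Here $\ga=\frac12$ and $\de=\frac12-\frac\be2+\ep$. Consider the angle sum at a vertex containing $\de$. If the coefficient of $\be$ vanishes, then $2n=m+l$ and $m+\frac12(k+l)<2$, so the vertex is $\be\de^2$, which is too small. So $\be$ is rational. By \eqref{IdAAB},
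\[
u=2\cos\tfrac\be2-1=1-2\cos(\be-\ep).
\]
Thus $u$ is an algebraic integer whose conjugates lie in $[-3,1]\cap[-1,3]=[-1,1]$. Since $0<u<1$, its norm is a non-zero integer of absolute value less than $1$. This is impossible.
\end{case*}

\begin{case*}[$\ga^2\de^2$ is a vertex]
Here $\be=2\ep$, so $\frac32\be<2\de<2\be$. A vertex with $k>l$ would be $\be^n\ga^2$ with $n\be=2\de$, which is impossible. So $k=l$ everywhere, and $(\ast)$ applies. The vertices are then among $\al^2\be,\ga^2\de^2,\be^2\ga\de$, and the last must occur by Lemma \ref{Count}(i). Hence $\be=\frac12$ and $f=16$. Starting at $0=\be^2\ga\de$, the rules in $(\ast)$ force
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
0:&(1,0,2,3),\ (4,0,2,5), & 3:&(13,10,3,12); & 13:&(16,13,12,17);\\
  &(6,1,0,7),\ (4,8,7,0); & 4:&(8,4,5,14); & 12:&(6,7,17,12);\\
2:&(9,10,3,2),\ (9,11,5,2); & 5:&(11,15,14,5); & 15:&(16,15,14,17);\\
1:&(1,6,12,3); & 11:&(11,9,10,15); & 14:&(8,7,17,14).\\
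&&10:&(13,16,15,10);&&
\end{array}
\]
The table is read column by column. The tiles close up, and the tiling is $S4$.
\end{case*}

\begin{case*}[$\ga^3\de$ is a vertex]
Here $\ga+\frac\be2=1-(\ga-\be+\ep)$, so \eqref{IdAAB} becomes $2\cos(\be-\ep)=1$. Therefore
\[
\al=\tfrac56-\tfrac\ep2,\qquad \be=\tfrac13+\ep,\qquad \ga=\tfrac7{12}-\tfrac\ep4,\qquad \de=\tfrac14+\tfrac{3\ep}4 .
\]
The combinations $\al\be^4,\al\be^2\de^2,\al\be\de^4,\al\de^6,\be^2\ga\de^3,\be^3\de^4,\be^2\de^6$ are too large. So the vertices with $\al$ are among $\al^2\be,\al\be^3,\al\be\de^2,\al\de^4$. The last two give $f=24$ and $f=60$. If neither occurs, then $(\ast)$ applies. The contact $\ga|\ga$ at $\ga^3\de$ then leads to $\be^2\ga\de$, $\be^2\ga^2$, $\be^2\de^4$ or $\be^2\de^2$, which give $f=20,36,60,\frac{84}5$.

For $f=20$ the angles are $(11,8,8,6)/15$. No vertex has $l>k$, contradicting Lemma \ref{Count}(i).

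For $f=24$ and $60$ the angles are $(18,12,13,9)/24$ and $(24,12,17,9)/30$. Reducing modulo $3$ shows that $\ga$ occurs only at $\ga^3\de$. So there are $f/3$ such vertices, and exactly $f/3$ contacts between $\be_\ga$ and $\al$. Each of $\al^2\be,\al\be^3,\al\be\de^2$ has an odd number of $\be$, so it has such a contact by \eqref{NoAG}. These vertices therefore hold at most $2f/3$ angles $\al$. Only $2f/3$ angles $\de$ lie outside $\ga^3\de$, so there are at most $f/6$ vertices $\al\de^4$. This leaves too few $\al$.

So $f=36$, the angles are $(7,4,5,3)/9$, and $(\ast)$ applies. The possible vertices are $\al^2\be,\be^2\ga^2,\ga^3\de,\be\ga\de^3,\de^6$. At $\be\ga\de^3$ the side $\be_\ga$ touches $\ga$. The contacts $\be_\ga|\be_\ga$ and $\ga|\ga$ match each $\be^2\ga^2$ with a $\ga^3\de$. Counting the angles now gives $18,6,6,6,2$ vertices of the five kinds.

Let $N=\de^6$, with tiles $(1,2,4,N)$ and $(1',3,4,N)$, indices modulo $3$. The vertex $1'$ is $\al^2\be$. Its third tile has $\al$ at one of $3,2'$ and $\ga$ at the other. The latter has the contact $\be_\al|\ga$, so it is $\be^2\ga^2$. If $2$ or $3$ is $\be^2\ga^2$, then its edge to $4$ ends in the unique contact $\ga|\ga$ of $4=\ga^3\de$. So $2$ and $3$ are not both $\be^2\ga^2$. After reversing the indices if necessary, all three vertices $2$ are $\be^2\ga^2$. The remaining tiles are forced, column by column:
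\[
\begin{array}{rl@{\qquad}rl}
1':&(3,1',2',5); & 7':&(6',8,11,7'),\ (9',12',11,7');\\
4:&(6,2,4,7),\ (3,5,7,4); & 11:&(12',11,10,S);\\
2':&(8,6',2',5); & 10:&(12,9,10,S).\\
5:&(9,7,5,10),\ (8,11,10,5);&&
\end{array}
\]
They close up at $S=\de^6$, and the tiling is $S5$.\qedhere
\end{case*}
\end{proof}

\section{Geometric Realisation}\label{SecGeom}

Each tiling above has been given by a gluing with angle sum $2$ at every vertex. It remains to construct the tiles.

\subsection{Isolated Tilings}

\begin{lem}\label{Exist}
Suppose $\al,\be,\ga,\de\in(0,1)$ satisfy \eqref{Sum}, \eqref{Id} and
\[
\ep\le\be<\al,\qquad \tfrac\ep2\le\de-\tfrac\be2<\ga-\tfrac\al2,\qquad \ga+\de<1+\tfrac{\al+\be}2 .
\]
Then there is a simple quadrilateral with these angles and $DA=AB=BC$.
\end{lem}

\begin{proof}
For $0<t<\frac\ep3$ put $\omega=1-\frac{\al+\be}2+t$. Take a triangle $OAB$ with angles $\omega,\frac\al2,\frac\be2$, and a triangle $OCD$ with angles $2-3\omega,\ga-\frac\al2,\de-\frac\be2$. Their angle excesses are $t$ and $\ep-3t$. Both triangles exist, because each excess is positive and less than twice every angle of its triangle.

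The first triangle shrinks to a point as $t\to0$, and the second as $t\to\frac\ep3$. So $OB=OD$ for some $t$. The sine law and \eqref{Id} then give $\sin OA=\sin OC$. In each triangle the two angles away from $O$ have sum less than $1$, so $OA+OB<1$ and $OC+OD<1$. As $OA<OB$ and $OC<OD$, both $OA$ and $OC$ are less than $\frac12$, and they are equal. Now $OAB$, its reflections in $OA$ and $OB$, and $OCD$ fit around $O$ and form the quadrilateral.
\end{proof}

\begin{prop}
The tilings in Table \ref{Data} exist.
\end{prop}

\begin{proof}
The tile of $S3,S'3$ is the triangle with angles $\frac12,\frac12,\frac14$, with $A$ at the midpoint of one of its two long sides. For $S5$ and $S6$, identity \eqref{Id} is the double angle formula. For $S1$ it is \eqref{S1eq}, and in the other rows it is
\[
S2:\ 1+2\cos\be=\sqrt2;\qquad S4:\ \tan\de=2+\sqrt2;\qquad QP_6:\ 1+2\cos\be=\tfrac1{\sqrt3}.
\]
Each equation has one root in $(0,1)$, shown in Table \ref{Data}. These seven rows satisfy the inequalities of Lemma \ref{Exist}. They have $\al\ne\ga$, so the tile is not a rhombus, and $b\ne a$.
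\end{proof}

The angles also determine the edges of these tiles. Computing the distance from $A$ to the great circle of $CD$, once through $D$ and once through $B$ and $C$, gives
\[
(1-\cos\be)\sin\ga\cos a=\sin\be\cos\ga+\sin\de .
\]

\subsection{Earth Map Tilings}

\begin{prop}
Let $f\ge6$ be even, $\frac12<\al<\frac32$, $\al+\ep<2$ and $\al\ne1-\frac\ep2$. Then $E$ exists with this $\al$, and so do $E'$ and $E''$ when $\al$ or $2-\al$, respectively, is a multiple of $\ep$. The tilings $E'''$ exist for every $q\ge1$.
\end{prop}

\begin{proof}
Put $\theta=1-\al$, and define $a\in[\frac13,\frac12)$ by $\cos a=\cos\theta/(1+\cos\theta)$. Let $X_j$ be at distance $a$ from the north pole $N$, at longitude $j\ep$. Let $Y_j$ be at distance $a$ from the south pole $S$, at longitude $j\ep+\theta$. The cosine law gives $X_jY_j=a$.

The shortest arcs $X_jY_j$ and $Y_jX_{j+1}$ have their midpoints on the equator, so latitude is monotone along them. The paths $NX_jY_jS$ are rotations of one another, and cut the sphere into $f/2$ zones. The arc $Y_jX_{j+1}$ changes longitude by $\ep-\theta\in(-1,1)$. It cannot cross $X_jY_j$ or $X_{j+1}Y_{j+1}$, so it stays in its zone. The half-turn about its midpoint exchanges the two halves of the zone. So the zone is a twisted pair of tiles $(X_j,N,X_{j+1},Y_j)$.

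The isosceles triangle $NX_jY_j$ has the angle $|\theta|$ at $Y_j$. By the half-turn about the midpoint of $X_jY_j$, the tile has the angle $1-\theta=\al$ at $X_j$. We have $b=a$ only for $\theta=\frac\ep2$, which is excluded. This gives $E$, and its flips are isometries of blocks.

For $E'''$ take $f=6q+4$ and $\al=\frac{4-\ep}3$. Then $\ga-\frac\al2=\frac\be2-\de$, so \eqref{Id} becomes $(\sin\frac\al2+\sin\frac\be2)\sin(\de-\frac\be2)=0$. As $\de<2-\al<1$, we get $\be=2\de$ and $\al=2\ga$, as required.
\end{proof}

Propositions \ref{Reduce}, \ref{Twisted}, \ref{Mirror}, \ref{AGG}, \ref{BGG}, \ref{AAA} and \ref{AAB}, with the two propositions of this section, prove the main theorem in the following form.

\begin{thm}
The tilings of the sphere by congruent almost equilateral quadrilaterals that have a vertex $\al\ga\de$ or $\be\ga\de$ are $E$, $E'$, $E''$ and $E'''$. Those that have neither vertex are the nine tilings in Table \ref{Data}.
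\end{thm}

\end{document}
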